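# Exact limits on the superfluid transition temperature of spin-orbit and Rabi coupled fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the Bose-Einstein condensate (BEC) limit of the superfluid transition temperature of three-dimensional fermions with equal Rashba-Dresselhaus spin-orbit coupling and Rabi coupling. Contrary to the enhancement reported previously, the two couplings together always lower the transition temperature in this limit. Using the Lee-Yang theorem, we prove that the molecules condense at zero momentum. We obtain their effective mass in closed form and prove that it lies strictly between twice the bare mass and twice the band mass. At low density we extend the results through the crossover to the Bardeen-Cooper-Schrieffer (BCS) regime.

PACS numbers: 67.85.Lm, 03.75.Ss

---

Raman lasers can tie the spin of a neutral atom to its momentum [1], and this technique has been applied to Fermi gases both far from and close to a Feshbach resonance [2,3]. Because the lasers also heat the gas, it is important to know whether they raise or lower the superfluid transition temperature $T_c$. For Rashba and related couplings without a Zeeman field, the molecules are known to be heavier than two free atoms [4,5]. For the experimental combination of equal Rashba-Dresselhaus (ERD) and Rabi couplings, molecular energies have been studied numerically [6,7], and Powell, Baym, and Sá de Melo computed $T_c$ in Gaussian fluctuation theory [8,9]. They reported that in the BEC regime the molecules become lighter than two free atoms, which raises $T_c$ by 10–15% [8].

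In this Letter, we show that this enhancement cannot occur, and we replace it with exact results. With $\hbar=k_B=1$ and a constant $\kappa^2/2m$ dropped, the single-particle Hamiltonian is

$$
H(\mathbf p)=\frac{p^2}{2m}-\frac{\kappa}{m}p_x\sigma_y-\frac{\Omega}{2}\sigma_z , \tag{1}
$$

where $\kappa>0$ is the Raman momentum and $\Omega>0$ the Rabi frequency. Opposite spins interact through a contact potential with scattering length $a_s$. We define $h=m\Omega/2\kappa^2$. The lower band has two minima for $h<1$ and one for $h\ge1$. Its mass $m_x$ along $x$ is given by $m/m_x=1-h^2$ for $h\le1$, and by $m/m_x=1-1/h$ for $h\ge 1$.

Our main result concerns the BEC limit, in which the density $n=k_F^3/3\pi^2$ tends to zero at any fixed $\kappa$, $\Omega$ and $a_s$ that support a molecule. We find

$$
T_c=T_B\left(\frac{2m}{M_x}\right)^{1/3},\qquad 2m<M_x<2m_x . \tag{2}
$$

Here $T_B=0.218\,\varepsilon_F$, with $\varepsilon_F=k_F^2/2m$, is the value without the couplings. The molecular mass $M_x$ is given in elementary functions by Eqs. (12), (18) and (19). The lower bound on $M_x$ is approached for deep binding, and for $h\le1$ the upper bound is approached at the binding threshold. We then follow $T_c$ through this threshold into the BCS regime.

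To describe the transition, we start from the pair propagator of the Gaussian theory [10]. Unless units are displayed, we set $m=\kappa=1$. The bands are $\epsilon_\pm(\mathbf p)=p^2/2\pm\sqrt{p_x^2+h^2}$, with spinors $\chi_\pm(\mathbf p)$. The two-atom continuum begins at $E_{th}=-(1+h^2)$ for $h\le1$ and at $E_{th}=-2h$ for $h\ge1$. With $\mathbf p_{1,2}=\mathbf q/2\pm\mathbf k$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$,

$$
\Gamma^{-1}(\mathbf q,z)=\frac{F(z+2\mu,\mathbf q)-1/a_s}{4\pi}
+\int_{\mathbf k}\sum_{ij}W_{ij}\,\frac{n_i(\mathbf p_1)+n_j(\mathbf p_2)}{\epsilon_i(\mathbf p_1)+\epsilon_j(\mathbf p_2)-2\mu-z}. \tag{3}
$$

The $n_i$ are Fermi functions, and $W_{ij}=\tfrac12|\det[\chi_i(\mathbf p_1),\chi_j(\mathbf p_2)]|^2$ is the weight of the spin singlet $|0\rangle$ [11]. The vacuum term is

$$
F(E,\mathbf q)=4\pi\int_{\mathbf k}\Big(\frac1{\mathbf k^2}-G\Big),\qquad
G=\langle0|\,[H(\mathbf p_1)+H(\mathbf p_2)-E]^{-1}|0\rangle . \tag{4}
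$$

The transition occurs when $\Gamma^{-1}(\mathbf q,0)$ first vanishes, and fluctuations add $-T\sum_z\int_{\mathbf q}\ln\Gamma^{-1}$ to the pressure.

The molecular dispersion $E(\mathbf q)$ solves $F=1/a_s$. Let $E_b=E_{th}-\min E(\mathbf q)$ be the binding energy. For $T\ll E_b$ the Fermi functions are at most $e^{-E_b/2T}$, and the number equation at the transition reduces to

$$
n=2\int_{\mathbf q}\frac{1}{e^{[E(\mathbf q)-\min E]/T_c}-1}. \tag{5}
$$

The BEC limit is therefore fixed by the position and curvature of the minimum of $E(\mathbf q)$.

A general argument already excludes an enhancement. Consider any spin-orbit coupling linear in momentum, any uniform Zeeman field, and any interaction that depends only on the separation and the spins. The two-body Hamiltonian then has the form $q^2/4m+\mathbf q\cdot\mathbf V+H_{rel}$, where $\mathbf V$ is a spin matrix and $H_{rel}$ does not depend on $\mathbf q$. Let $\mathbf q_0$ minimize $E(\mathbf q)$, and use the bound state at $\mathbf q_0$ as a trial state at $\mathbf q$. The term linear in $\mathbf q-\mathbf q_0$ must vanish, since otherwise $\mathbf q_0$ would not be a minimum. Thus

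$$
E(\mathbf q)-E(\mathbf q_0)\le\frac{(\mathbf q-\mathbf q_0)^2}{4m}. \tag{6}
$$

The same reasoning shows that a polaron is never lighter than the bare particle [12].

By Eq. (6), molecules exist at least for $(\mathbf q-\mathbf q_0)^2/4m<E_b$, and there each occupation in Eq. (5) is at least that of a free boson of mass $2m$. Hence $T_c\le T_B$, up to terms exponentially small in $E_b/T$. This bound holds for the full dispersion, without a parabolic approximation.

To go further we must locate $\mathbf q_0$. Dong *et al.* [6] showed that $\mathbf q=0$ is a stationary point, and found numerically that it is the minimum. This is not evident, since the Rabi term breaks time reversal and since, for $h<1$, two atoms in the same band minimum could bind at finite momentum. We now prove it for all parameters.

Let $g_\tau(\mathbf R)=\int_{\mathbf p}e^{i\mathbf p\cdot\mathbf R}e^{-\tau H(\mathbf p)}$ be the $2\times2$ single-particle propagator in imaginary time. Any $2\times2$ matrix obeys $\langle0|A\otimes A|0\rangle=\det A$. Writing the resolvent in Eq. (4) as an integral over $\tau$, we find for $E<E_{th}$

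$$
F(E,\mathbf q)-F(E,0)=4\pi\int_0^\infty d\tau\,e^{E\tau}\int d^3R\,(1-\cos\mathbf q\cdot\mathbf R)\,\det g_\tau(\mathbf R), \tag{7}
$$

where we used the fact that $\det g_\tau$ is even in $\mathbf R$. We claim that

$$
\det g_\tau(\mathbf R)\ge0\qquad\text{for all }\tau,\ \mathbf R,\ h. \tag{8}
$$

The transverse motion supplies only a positive factor, so it suffices to treat the coordinate $X$ along $x$. Choose the basis in which $\sigma_y$ is diagonal, with eigenvalues $s=\pm1$, and $\sigma_z$ has unit off-diagonal entries. With $\delta=\tau/L$, the Trotter formula gives

$$
e^{\tau(p\sigma_y+h\sigma_z)}=\lim_{L\to\infty}e^{\delta p\sigma_y}\big(e^{\delta h\sigma_z}e^{\delta p\sigma_y}\big)^L .
$$

The elements of $e^{\delta h\sigma_z}$ are $Ce^{Kss'}$, with $C>0$ and $e^{2K}=\coth\delta h>1$. The limit commutes with the integral over $p$, because the factor $e^{-\tau p^2/2}$ dominates. After this Gaussian integration, the elements of $g_\tau$ are limits of a common positive factor times

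$$
Z_{s_0s_L}=\sum_{s_1,\dots,s_{L-1}}\exp\Big[K\sum_{j=0}^{L-1}s_js_{j+1}+\frac{Y^2}{2\tau}+\frac{iXY}{\tau}\Big],\qquad Y=\delta\sum_{j=0}^{L}s_j . \tag{9}
$$

Equation (9) is the partition function of an Ising ferromagnet in an imaginary field. Reversing all spins gives $Z_{--}=Z_{++}^*$ and $Z_{-+}=Z_{+-}^*$, so that $\det Z=|Z_{++}|^2-|Z_{+-}|^2$.

The Lee-Yang theorem [13] states that $\sum_{\{s\}}\exp(\sum_{i<j}J_{ij}s_is_j+\sum_jf_js_j)\ne0$ whenever all $J_{ij}\ge0$ and all $\mathrm{Re}\,f_j>0$. If we fix $s_0=+1$, the term $Y^2/2\tau$ gives every other spin a field with real part at least $\delta^2/\tau$. Fixing $s_L=+1$ as well shows that $Z_{++}\ne0$. If we instead sum over $s_L$ with an additional field $f$, we find

$$
e^{f}Z_{++}+e^{-f}Z_{+-}\neq0\qquad\text{for every }\mathrm{Re}\,f\ge0 .
$$

Since $e^{-2f}$ ranges over the punctured closed unit disk, this requires $|Z_{+-}|<|Z_{++}|$. Taking $L\to\infty$ proves Eq. (8).

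The function $\det g_\tau$ is continuous and not identically zero, so Eq. (7) gives

$$
F(E,\mathbf q)>F(E,0)\qquad(\mathbf q\ne0,\ E\le E_{th}), \tag{10}
$$

where the endpoint follows by monotone convergence. Moreover, $F(E,0)$ decreases strictly with $E$. A molecule below $E_{th}$ therefore exists if and only if $1/a_s>1/a_r\equiv F(E_{th},0)$, and its energy has a unique minimum at $\mathbf q=0$. The transverse masses equal $2m$, because $\mathbf q_\perp$ enters only through $q_\perp^2/4m$. At low density Eq. (5) then yields the first relation in Eq. (2).

We next calculate $M_x$. Let $\mathbf q=2Q\hat{\mathbf x}$ and $t=(\mathbf k^2+Q^2-E)/2$, and write $k$ for $k_x$ from here on. Then

$$
H(\mathbf p_1)+H(\mathbf p_2)-E=2(t-QS_y-hS_z-kD),
$$

where $\mathbf S$ is the total spin and $D=(\sigma_{1y}-\sigma_{2y})/2$. The operator $D$ exchanges the singlet with the triplet state having $S_y=0$, and annihilates the other two triplet states. In the former triplet state, the expectation value of $(t-QS_y-hS_z)^{-1}$ is $(t^2-Q^2)/[t(t^2-Q^2-h^2)]$. Eliminating the triplets gives the known kernel [6,7]

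$$
\frac1{2G}=t-\frac{k^2(t^2-Q^2)}{t\,(t^2-Q^2-h^2)} . \tag{11}
$$

Define $\rho^2=k^2+h^2$ and $P=t^2-\rho^2$, which is positive below threshold. At $Q=0$,

$$
2G=\frac1t+\frac{k^2}{tP},\qquad \frac{\partial G}{\partial Q^2}\Big|_t=\frac{h^2k^2}{2t^3P^2}.
$$

The transverse integration is $d^2k_\perp=2\pi\,dt$. It follows that $\partial F/\partial E=-N/4\pi$ and $\partial F/\partial Q^2=(N-h^2J)/4\pi$, so that

$$
\frac{2m}{M_x}=1-h^2\frac{J}{N}, \tag{12}
$$

with

$$
N=\int_{-\infty}^{\infty}dk\Big(\frac1t+\frac{k^2}{tP}\Big),\qquad
J=\int_{-\infty}^{\infty}dk\,k^2\int_{t^2}^\infty\frac{dw}{w^2(w-\rho^2)^2}. \tag{13}
$$

In Eq. (13) and in all the one-dimensional integrals below, $t=(k^2+\gamma^2)/2$ with $\gamma^2=-E(0)$. Both $N$ and $J$ are positive, which proves that $M_x>2m$ strictly.

To obtain the upper bound, we expand in $\xi=\rho^2/t^2<1$. With $A_{j,l}=\int dk\,k^2t^{-j}\xi^l$,

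$$
J=\sum_{l\ge0}\frac{l+1}{l+3}A_{6,l},\qquad N>\sum_{l\ge0}A_{3,l}. \tag{14}
$$

Since $t\ge\gamma^2/2$, we have $J<8N/\gamma^6$. For $h\ge1$, a bound state has $\gamma^2>2h$. Thus $h^2J/N<1/h$, which is the inequality $M_x<2m_x$.

For $h\le1$ we need a finer estimate. Here $\xi=(2t-c)/t^2$, with $c=\gamma^2-h^2=1+E_b$. We integrate the identity

$$
\frac{d}{dk}\big(k\,t^{-j}\xi^{l+1}\big)=t^{-j}\xi^{l+1}+k^2t^{-j-3}\xi^l\,\big[\,2(l+1)(c-t)-j(2t-c)\,\big]
$$

over all $k$, and use $\xi\ge k^2/t^2$ in the first term on the right. This gives

$$
c\,(2l+j+2)\,A_{j+3,l}\le(2l+2j+1)\,A_{j+2,l}.
$$

Multiplying the cases $j=1,2,3$, we obtain $c^3A_{6,l}\le A_{3,l}\,(2l+7)/(2l+4)$. Because $(l+1)(2l+7)<(l+3)(2l+4)$, Eq. (14) implies $J<N/c^3$. In physical units,

$$
0<1-\frac{2m}{M_x}<\frac{h^2}{(1+mE_b/\kappa^2)^3}\qquad(h\le1). \tag{15}
$$

The right side is less than $h^2=1-m/m_x$, which completes the proof of Eq. (2).

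The mass can also be found in closed form. We parametrize the energy by $b>0$, with

$$
u=1+b^2>\max(1,h),\qquad \gamma^2=u+h^2/u .
$$

Then $4P=(k^2+\alpha^2)(k^2+\beta^2)$, where $\alpha+\beta=2b$, $\alpha\beta=u-h^2/u$, and $\alpha$ and $\beta$ have positive real parts. It follows that $(h+\alpha)(h+\beta)=(u+hb)^2/u$ and $(\gamma+\alpha)(\gamma+\beta)=2(u+b\gamma)$. The integrations over $t$ in Eq. (4) and over $w$ in Eq. (13) leave

$$
F(E,0)=\int\frac{dk}{2\pi}\Big[\ln\frac{2t}{k^2}+\frac{k^2}{2\rho^2}\ln\frac{P}{t^2}\Big],\qquad
J=\int dk\,k^2\Big[\frac{1}{\rho^4t^2}+\frac{1}{\rho^4P}+\frac{2}{\rho^6}\ln\frac P{t^2}\Big].
$$

All the remaining integrals follow from $\int dk\ln(1+v^2/k^2)=2\pi v$ and

$$
\begin{aligned}
&\int\frac{k^2\,dk}{t\,(k^2+v^2)}=\frac{2\pi}{v+\gamma},\qquad
\int\frac{k^2\,dk}{P\,(k^2+v^2)}=\frac{2\pi}{b\,(v+\alpha)(v+\beta)},\\
&\int\frac{\ln(P/t^2)}{k^2+v^2}\,dk=\frac{2\pi}{v}\Lambda(v),\qquad
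\Lambda(v)=\ln\frac{(v+\alpha)(v+\beta)}{(v+\gamma)^2},
\end{aligned} \tag{16}
$$

together with their derivatives with respect to $v^2$ and $\gamma^2$. In particular, the three terms of $J/\pi$ are

$$
\frac{2}{h\gamma(h+\gamma)^3},\qquad \frac{2u^2(h+b)}{hb\,(u+hb)^4},\qquad \frac{\Lambda-h\Lambda'-h^2\Lambda''}{2h^3},
$$

with $\Lambda$ and its derivatives taken at $v=h$. Collecting terms, we find

$$
\frac1{\kappa a_s}=b-\frac h2\Lambda,\qquad \Lambda=\ln\frac{(u+hb)^2}{u\,(h+\gamma)^2}, \tag{17}
$$

$$
\frac N\pi=\frac2\gamma+\frac{2}{b\,(u+b\gamma)}, \tag{18}
$$

$$
\frac{h^2J}{\pi}=\frac{\Lambda}{2h}-\frac{u(2h+b)}{(u+hb)^2}+\frac{\gamma}{(h+\gamma)^2}+\frac{2h}{\gamma(h+\gamma)^3}+\frac{2hu^2(h+b)}{b\,(u+hb)^3}. \tag{19}
$$

Equation (17) relates $b$ to the scattering length. Equations (2), (12), (18) and (19) then give $T_c$ for every molecular state.

For deep binding, $\gamma\simeq1/\kappa a_s$ and $\gamma^2\gg\max(1,h)$. Equation (14) then gives $J\simeq A_{6,0}/3=7\pi/12\gamma^9$, while $N\simeq2\pi/\gamma$. Therefore

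$$
\frac{T_c}{T_B}\simeq1-\frac{7}{288}\,m^2\Omega^2\kappa^4a_s^8 . \tag{20}
$$

For $h\le1$ the threshold lies at $b=0$, so that $1/a_r=\kappa h\,\mathrm{arsinh}\,h$. Expanding Eqs. (18) and (19) about this point gives

$$
\frac{2m}{M_x}=1-h^2+\frac b2\Big[\frac{\mathrm{arsinh}\,h}{h}-(1-4h^2)\sqrt{1+h^2}\Big]+O(b^2). \tag{21}
$$

Thus $T_c/T_B\to(1-h^2)^{1/3}$ at threshold, and the bounds in Eq. (2) cannot be improved for $h\le1$. At $h=1$, Eq. (17) gives $1/a_s-1/a_r\simeq2\kappa b^3/3$. The ratio $T_c/T_B$, with $n\to0$ taken first, then vanishes as $(1/a_s-1/a_r)^{1/9}$.

These results apply directly to the parameters of Ref. [8], $\kappa=0.5k_F$ and $\Omega=\varepsilon_F$, for which $h=1$. At $Q=0$ the kernel $G$ increases with $h$, so $F(E,0)$ is at most its value $\sqrt{\gamma^2-1}$ at $h=0$. Consequently $mE_b/\kappa^2\ge(\kappa a_s)^{-2}-1$. For $1/k_Fa_s\ge2$ this gives $E_b\ge7.5\,\varepsilon_F$, and the Fermi functions at $T_B$ are below $e^{-17}$. Equation (15) gives $1-2m/M_x<16^{-3}$. The change of mass therefore lowers $T_c$, by less than one part in $10^4$, rather than raising it by 10–15%.

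To continue into the BCS regime, we consider $h<1$ at low density and treat the two band minima as pseudospin states, as is done for bosons [1]. Let $r=1-h^2$. The minima lie at $p_x=\pm\sqrt r$ and have mass $1/r$ along $x$. Their spinors have squared overlap $h^2$, so a pair of atoms in opposite minima has $W=r/2$.

We take $k_F$ and $1/a_s-1/a_r$ to be of order $\eta\to0$, with $T$ and $2\mu-E_{th}$ of order $\eta^2$. For $q=O(\eta)$, the energy denominators in Eqs. (3) and (4) are small only near $\mathbf k=\pm\sqrt r\,\hat{\mathbf x}$. Measure $\mathbf k$ from either point, and denote by a prime the rescaling of the $x$ component by $\sqrt r$. In these regions

$$
G\simeq\frac{r/2}{\mathbf k'^2+\mathbf q'^2/4-E+E_{th}},\qquad d^3k=\frac{d^3k'}{\sqrt r},
$$

while the other regions are smooth in $E$ and $\mathbf q$. Hence

$$
F(E,\mathbf q)=\frac1{a_r}+\sqrt r\,\sqrt{\mathbf q'^2/4-E+E_{th}}+o(\eta).
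$$

The Fermi functions in Eq. (3) are confined to the same regions, so the medium term acquires the same factor $\sqrt r$. To leading order,

$$
\Gamma^{-1}(\mathbf q,z)=\sqrt r\;\Gamma_0^{-1}(\mathbf q',z;a_*),\qquad \frac1{a_*}=\frac{1}{\sqrt r}\Big(\frac1{a_s}-\frac1{a_r}\Big), \tag{22}
$$

where $\Gamma_0$ is the pair propagator of the ordinary unpolarized gas with chemical potential $\mu-E_{th}/2$.

The only other low-energy channel has both atoms in the same minimum, with $q_x\simeq\pm2\sqrt r$. There $W=O(\eta^2)$, and Eq. (10) guarantees that $\Gamma$ remains finite. This channel contributes $O(\eta^8)$ to a pressure of order $\eta^5$, and is negligible. The pressure is therefore $r^{-1/2}$ times that of the ordinary gas, whose Fermi momentum must then be $r^{1/6}k_F$. If $T_c/\varepsilon_F=\theta(1/k_Fa_s)$ in the absence of the couplings, we obtain

$$
\frac{T_c}{\varepsilon_F}=(1-h^2)^{1/3}\;\theta\!\left(\frac{1/a_s-\kappa h\,\mathrm{arsinh}\,h}{(1-h^2)^{2/3}\,k_F}\right). \tag{23}
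$$

This formula requires $\varepsilon_F$ to be small compared with the barrier $(1-h)^2\kappa^2/2m$ between the minima. On the BEC side it joins Eq. (21). The whole crossover curve, including its maximum, is lowered by the factor $(1-h^2)^{1/3}$. The transition is that of an unpolarized gas, and so is continuous even though $\Omega\gg\varepsilon_F$.

For $h>1$, two atoms at threshold have parallel spins and $W=O(\eta^2)$. The medium term and the nonanalytic part of $F$ are then $O(\eta^3)$, while $N$ and $M_x$ are finite at threshold. The propagator has a sharp molecular pole, which at $\mathbf q=0$ lies at the energy $\nu=4\pi(1/a_r-1/a_s)/N$ above threshold, as at a narrow $p$-wave resonance [14]. For $\nu=O(\varepsilon_F)$ the transition occurs at $2\mu-E_{th}=\nu$, and the Gaussian number equation becomes

$$
1=\frac{3\sqrt\pi}{8}\Big(\frac{T_c}{\varepsilon_F}\Big)^{3/2}\Big[2^{5/2}\zeta(3/2)\sqrt{\frac{M_x}{2m}}-\sqrt{\frac{m_x}{m}}\;\mathrm{Li}_{3/2}\big(-e^{\nu/2T_c}\big)\Big]. \tag{24}
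$$

The second term, which counts unpaired atoms, is positive. Since $M_x>2m$, we find $T_c<T_B$ throughout this crossover.

Our statements about the molecular dispersion are exact two-body results, and Eqs. (2), (23) and (24) are limits of the Gaussian theory. Beyond that theory we rely on two standard assumptions, which we have not proved: the gas does not collapse or form larger clusters, and no three- or four-body state lies accidentally at threshold. Under these assumptions Eq. (2) is the exact low-density limit. Repulsion between molecules adds a positive relative shift of order $k_Fa_B$, where $a_B$ is the molecular scattering length [15]. This shift is also present without the couplings, and it vanishes as $n\to0$.

Under the same assumptions, power counting extends Eq. (23) to the exact function $\theta$, as in the low-filling limit of lattice models [16]. The scattering amplitude between the minima is $r\Gamma=\sqrt r\,\Gamma_0$, and the factor $\sqrt r$ cancels the Jacobian of each loop, so every low-energy diagram maps onto one of the ordinary gas. High-energy states generate only contact terms among three or more atoms, which are irrelevant for two species of equal mass [17]. The measured value $\theta(0)=0.167(13)$ [18] then predicts $T_c=0.167(13)\,(1-h^2)^{1/3}\varepsilon_F$ at $a_s=a_r$. None of our formulas covers a gas with a Fermi surface at $k_F\sim\kappa$.

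In summary, we have shown that no linear spin-orbit coupling or uniform Zeeman field can raise the condensation temperature of dilute Feshbach molecules above $0.218\,\varepsilon_F$. For ERD and Rabi couplings, we proved that condensation occurs at zero momentum and at a strictly lower temperature, which we obtained in closed form and bounded from both sides. At low density, we also followed the transition temperature across the dressed resonance into the BCS regime.

---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, Phys. Rev. Lett. **109**, 095302 (2012).

[3] R. A. Williams, M. C. Beeler, L. J. LeBlanc, K. Jiménez-García, and I. B. Spielman, Phys. Rev. Lett. **111**, 095301 (2013).

[4] Z.-Q. Yu and H. Zhai, Phys. Rev. Lett. **107**, 195305 (2011); H. Hu, L. Jiang, X.-J. Liu, and H. Pu, Phys. Rev. Lett. **107**, 195304 (2011); M. Iskin and A. L. Subaşı, Phys. Rev. A **84**, 043621 (2011).

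[5] L. Dell'Anna and S. Grava, arXiv:2104.00570.

[6] L. Dong, L. Jiang, H. Hu, and H. Pu, arXiv:1211.1700. The integrands that lead to Eq. (13) also appear there, in the momentum shift produced by a small detuning.

[7] D. M. Kurkcuoglu and C. A. R. Sá de Melo, Phys. Rev. A **93**, 023611 (2016), arXiv:1306.1964; see also V. B. Shenoy, arXiv:1211.1831.

[8] P. D. Powell, G. Baym, and C. A. R. Sá de Melo, arXiv:1709.07042.

[9] P. D. Powell, G. Baym, and C. A. R. Sá de Melo, Phys. Rev. A **105**, 063304 (2022), arXiv:2201.11823.

[10] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985); C. A. R. Sá de Melo, M. Randeria, and J. R. Engelbrecht, Phys. Rev. Lett. **71**, 3202 (1993).

[11] At $\mathbf q=0$, two atoms in the same band have $2W=k_x^2/(k_x^2+h^2)$. The corresponding coefficient printed in Ref. [8] is $h^2/(k_x^2+h^2)$ in our units, which would pair parallel spins in the absence of spin-orbit coupling. We do not know whether this affected the numerical results there.

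[12] B. Gerlach and H. Löwen, Rev. Mod. Phys. **63**, 63 (1991).

[13] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[14] V. Gurarie, L. Radzihovsky, and A. V. Andreev, Phys. Rev. Lett. **94**, 230403 (2005).

[15] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

[16] E. Burovski, N. Prokof'ev, B. Svistunov, and M. Troyer, Phys. Rev. Lett. **96**, 160402 (2006).

[17] Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007); F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[18] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).
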